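\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\newcommand{\D}{\mathcal D}
\newcommand{\Pa}{\mathcal P}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\Mo}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Al}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Vu}{V^{\uparrow}}
\newcommand{\Vd}{V^{\downarrow}}
\newcommand{\tr}[1]{\mathrel{\theta_{#1}}}
\newcommand{\kr}[1]{\mathrel{\kappa_{#1}}}
\newcommand{\sub}{\subseteq}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Cong}{\operatorname{Cong}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

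\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Congruence lattices of twisted products of diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D_n$ be the partition, planar partition, Brauer, Temperley--Lieb, partial Brauer or Motzkin monoid, and let $q$ be a central element of an arbitrary monoid $M$. We determine the congruence lattice of the twisted product $M\times_q\D_n$, in which closed components are traded for factors of $q$. Trivial $M$ gives the theorem of East, Mitchell, Ru\v skuc and Torpey, and $M=\N$ includes the classification by East and Ru\v skuc for twisted partition monoids. The new cases include the Kauffman monoid, the twisted Brauer monoid and the direct products $M\times\D_n$. In the partial Brauer and Motzkin cases we require floating paths to have invertible weight. For finite $M$, this holds exactly when the number of congruences is polynomially bounded in $n$.
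\end{abstract}

\section{Introduction}\label{sect:intro}

The quotients of a monoid $S$ are encoded by its congruences, which form a lattice $\Cong(S)$ under inclusion. The programme of computing this lattice for naturally occurring monoids goes back to Mal'cev's work on transformations \cite{Malcev}. East, Mitchell, Ru\v skuc and Torpey \cite{EMRT} carried it out for six families of diagram monoids: the partition, planar partition, Brauer, Temperley--Lieb (or Jones), partial Brauer and Motzkin monoids. Each time, the lattice is a chain resting on a short stack of diamonds. East and Ru\v skuc went on to treat infinite partition and partial Brauer monoids \cite{ERinf}, and the ideals of diagram categories \cite{ERcat}.

These monoids discard the closed components that appear when two diagrams are stacked. Diagram algebras count them, and so do the \emph{twisted} diagram monoids, such as the Kauffman monoid \cite{BDP,LF} and the twisted Brauer monoid \cite{DE}. Twisting makes congruences much more plentiful. They have been classified for the twisted partition monoid and its finite $d$-twisted quotients, by East and Ru\v skuc \cite{ERtw,ERprop}. For Brauer and Temperley--Lieb diagrams, Fresacher \cite{Fresacher} has announced the $0$-twisted case, in which any product that creates a loop is set to zero; we know of no classification beyond this. All of these monoids are instances, or Rees quotients, of the \emph{twisted products} of East, Gray, Azeef Muhammed and Ru\v skuc \cite{EGMR}, where the count is recorded in a commutative monoid $M$. That construction also covers direct products, whose congruences were studied for transformation monoids by Ara\'ujo, Bentz and Gomes \cite{ABG}.

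Here we classify the congruences of the twisted product $M\times_q\D_n$ for all six families at once. The monoid $M$ is arbitrary, and need be neither finite nor commutative. The answer is a bijection with explicit \emph{systems} of congruences, ideals and equivariant maps on $M$, under which inclusion becomes componentwise inclusion. Temperley--Lieb diagrams behave differently from the others in one respect: when distinct diagrams of least rank are identified, $q$ need not act trivially, but may act as an involution.

Our proofs do not use the earlier classifications, but several ingredients come from them. The retractions $\al\mapsto\widehat\al$, the left and right congruences on the minimal ideal, and the role of the Klein $4$-group are from \cite{EMRT}. Working in a category and isolating separation properties follows \cite{ERcat}. The chain of congruences on the coefficients, the one-sided relations governed below by $\Vu$ and $\Vd$, and the sign-dependent congruences of Lemma~\ref{lem:MS} were found in \cite{ERtw} for partitions with $M=\N$. Lemma~\ref{lem:tight} is a form of the tightness property of \cite{ERtw,EGMR}. The main new tools are an inductive separation argument that avoids creating loops (Section~\ref{sect:sep}) and a short argument with units (Lemma~\ref{lem:collapse}).

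There is one restriction. For partial Brauer and Motzkin diagrams we give floating paths weight $1$, as in the Motzkin algebra \cite{BH}, and any invertible weight reduces to this case. We do not classify congruences when the path weight is not invertible. We show instead that the lattices are then of a different nature: in the Motzkin case they contain exponentially large partition lattices.

Section~\ref{sect:prelim} fixes notation, Section~\ref{sect:systems} constructs the congruences, and Section~\ref{sect:sep} contains the combinatorics. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sect:main}. Section~\ref{sect:special} treats special cases, and Section~\ref{sect:paths} deals with weighted paths.

\section{Preliminaries}\label{sect:prelim}

\subsection{Diagram categories}

Let $\Pa(k,l)$ be the set of partitions of $\{1,\ldots,k\}\cup\{1',\ldots,l'\}$, drawn with the undashed vertices in an upper row. A block meeting both rows is a \emph{transversal}, and the number of transversals is the \emph{rank}. We write $\dom(\al)$ for the set of upper vertices in transversals of $\al$. An \emph{arc} is a non-transversal of size $2$. The product $\al\circ\be$ records which outer vertices become connected when $\al$ is stacked on $\be$. Components contained in the middle row are \emph{floating}. Reflection in a horizontal line is written $\al\mapsto\al^*$.

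The subcategories $\PB$ and $\B$ consist of the partitions whose blocks have size at most $2$ and exactly $2$, respectively. The planar members of $\Pa$, $\PB$ and $\B$ form $\PP$, $\Mo$ and $\TL$. Replacing each block by the boundary of a thin neighbourhood gives the standard bijections $\PP(k,l)\to\TL(2k,2l)$; see \cite{HR,DDE}. They respect $\circ$, double ranks, and turn each floating component into at least one floating loop.

Throughout, $\D$ is one of these six categories and $\D_n=\D(n,n)$. As in \cite{EMRT}, we assume $n\geq2$, and $n\geq3$ for $\B$ and $\TL$. Let $Z$ be the set of ranks occurring in $\D_n$; all objects will be taken from $Z$. Let $z$ be the least member of $Z$ and $w$ the least positive member, and let $r^-$ be the predecessor in $Z$ of $r>z$. Thus
\[
(z,w)=\begin{cases}
(0,1)&\text{for $\Pa$, $\PP$, $\PB$, $\Mo$,}\\
(0,2)&\text{for $\B$, $\TL$ with $n$ even,}\\
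(1,1)&\text{for $\B$, $\TL$ with $n$ odd,}
\end{cases}
\]
and our assumption says $n\geq z+2w$. The group of units $G_r$ of $\D_r$ is trivial in the planar cases, and is the symmetric group $\Sy_r$ otherwise.

\subsection{Twisted products}

Let $\Phi(\al,\be)$ be the number of floating components formed in $\al\circ\be$, except that in $\PB$ and $\Mo$ we count only loops and not paths. Fix a monoid $M$ and a central element $q\in M$. The symbols $a\al$, with $a\in M$ and $\al$ a diagram, form a category under
\[
(a\al)(b\be)=\big(abq^{\Phi(\al,\be)}\big)(\al\circ\be).
\]
The \emph{twisted product} $T=M\times_q\D_n$ is its endomorphism monoid at $n$. Ideals of $M$ are two-sided and may be empty.

A \emph{monomial} is a formal expression $q^i\al$ with $i\geq0$. Monomials multiply by the same rule, and equations between them are meant formally. For example, an equation $ux=\id_r$ between diagrams includes the assertion that $\Phi(u,x)=0$. The \emph{mirror image} of a statement is obtained by reflecting diagrams and exchanging left and right.

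\subsection{Half-diagrams}

Let $X(k,r)$ be the set of diagrams of rank $r$ in $\D(k,r)$. Multiplying on the left by a member of $X(k,r)$ creates no floating component and preserves rank. Each $\al\in\D(k,l)$ of rank $r$ factorises as $\al=xy^*$ with $x\in X(k,r)$ and $y\in X(l,r)$. The factorisation is unique up to replacing $(x,y)$ by $(xg,yg)$ with $g\in G_r$. We call $xG_r$ the \emph{top} and $yG_r$ the \emph{bottom} of $\al$.

Suppose $z=0$. Let $c$ be the unique element of $\D(w,0)$ and put $e=cc^*$, so that $\D_w=G_w\cup\{e\}$. Then $c^*c=p\id_0$, where $p=1$ for $\PB$ and $\Mo$, and $p=q$ otherwise. For $\al=xy^*$ of rank $w$, put $\widehat\al=xey^*$; this is the retraction of \cite{EMRT}. Let $v,v'\in X(2w,w)$ be obtained by placing $c$ to the right and to the left of $\id_w$, respectively. Then
\begin{equation}\label{eq:v}
vc=v'c,\qquad v^*v=p\id_w,\qquad v^*v'=e.
\end{equation}
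Let $E$ be the kernel of the action of $G_{2w}$ on $X(2w,0)$. It is $\Sy_2$ for $\Pa$ and $\PB$, the Klein $4$-group for $\B$, and trivial in the planar cases.

\begin{defn}
Elements $x,x'\in X(k,r)$ are \emph{equivalent} if $xG_r=x'G_r$. Inequivalent elements are \emph{twins} if $z=0$, $r=w$ and $xc=x'c$. All other inequivalent pairs are \emph{distant}.
\end{defn}

Twins arise by opening two different blocks of the same rank-$0$ diagram into transversals. Opening both blocks at once shows that the pairs of twins in $X(k,w)$ are exactly the pairs $\{uv,uv'\}$ with $u\in X(k,2w)$.

Let $u_{ij}\in\B(k-2,k)$ be the diagram with lower arc $\{i',j'\}$ whose other blocks are order-preserving transversals. We abbreviate $u_{i,i+1}$ to $u_i$; this diagram is planar.

\begin{lemma}\label{lem:tight}
Let $x\in X(k,r)$ with $k\geq1$.
\begin{enumerate}[\upshape(i)]
\item If $r\geq1$, then $ux=\id_r$ for some diagram $u$.
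\item If $r=0$, then $ux=c$ and $x=u'c$ for some diagrams $u,u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Pa$, let $u^*$ be $x$ with all its non-transversals merged into one of its transversals; if $r=0$, let $u$ have a single block. In $\PB$ and $\Mo$, let the transversals of $u$ end at $\dom(x)$ in the appropriate order, and let its other blocks be singletons.

In $\B$, suppose $\{i,j\}$ is an arc of $x$ and $m$ is a third upper vertex. Then $u_{jm}x$ has one arc fewer than $x$, and no loop is formed. In $\TL$ we can take $i,j,m$ consecutive. Repeating this reduces $x$ to a member of $G_r$ or to $c$. The case of $\PP$ follows from that of $\TL$.

Finally, take $u'=xc^*$ in $\PB$ and $\Mo$. In the other cases, obtain $u'$ by opening the block of $x$ that contains $1$.
\end{proof}

We record two consequences.
\begin{enumerate}[(T1)]
\item If $x\in X(n,r)$ and $\eta\in\D(n,r)$, then $\eta=\si x$ for some monomial $\si$. Indeed, take $\si=\eta u$ if $r\geq1$. If $r=0$, write $\eta=u'c$ and take $\si=u'u$.
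\item If $\al$ has rank $r\geq1$, and $\be\in\D_k$ ($k\geq1$) has rank at most $r$, then $\be=\si\al\tau$ for some monomials $\si,\tau$. Indeed, $\be$ factors through $\id_j$ for some $1\leq j\leq r$, which factors through $\id_r$, which factors through $\al$.
\end{enumerate}

\subsection{Parity}

Orient the strings of a Temperley--Lieb diagram $\al$ downwards at odd-numbered vertices and upwards at even-numbered ones. Let $\rot(\al)$ be their total rotation, measured in full turns. Each arc contributes $\pm\frac12$, each transversal contributes $0$, and $\rot(\al^*)=\rot(\al)$. The orientations match under stacking, and a loop has rotation $\pm1$. So $\varepsilon(q^i\al)=i+\rot(\al)\pmod2$ is additive on products. The number of arcs has constant parity on a hom-set, so two values of $\varepsilon$ on the same hom-set differ by $0$ or $1$.

A pair $(\si,\tau)$ of monomials in the same hom-set is \emph{balanced} if $\D\neq\TL$, or if $\D=\TL$ and $\varepsilon(\si)=\varepsilon(\tau)$. Balance is an equivalence relation, preserved by multiplication and reflection. For diagrams $\al,\be$, put $\de(\al,\be)=1$ if $(\al,\be)$ is balanced, and $\de(\al,\be)=q$ otherwise. Put $\bar q=q^2$ for $\TL$, and $\bar q=q$ otherwise. When $z=0$, the equation $e^2=pe$ shows that $(\id_w,pe)$ is balanced. Hence so is $(\al,p\widehat\al)$ for each $\al$ of rank $w$.

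\section{Congruences from systems of ideals and retractions}\label{sect:systems}

We now define the data that parametrise congruences. Informally, a coefficient in $L$ or $R$ forgets the top or bottom of a diagram of least rank. A coefficient in $I_r$ lets rank $r$ drop, and $f$ records what happens to the coefficient when $\al$ drops to $\widehat\al$. A coefficient in $\Vu$ or $\Vd$ cannot tell twins apart.

\begin{defn}\label{defn:system}
A \emph{system} $\Si$ consists of
\begin{itemize}
\item a congruence $\kappa_r$ on $M\times G_r$ for each $r\in Z$, whose restriction to $M=M\times\{1\}$ we denote by $\theta_r$;
\item ideals $L$, $R$ and $I_r$ ($r\in Z$, $r>z$) of $M$; and
\item when $z=0$, two further ideals $\Vu,\Vd$ of $M$ and a map $f:I_w\to M/\theta_0$.
\end{itemize}
Put $C_z=L\cap R$ and $C_r=I_r$ for $r>w$. When $z=0$, put $C_w=\{a\in I_w:f(a)\sub L\cap R\}$, and write $[a]$ for the $\theta_0$-class of $a$. We require the following, where (S4) and (S5) are omitted if $z=1$.
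\begin{enumerate}[(S1)]
\item $L$ and $R$ are unions of $\theta_z$-classes, and $a\bar q\tr za$ for all $a\in L\cup R$.
\item If $r>z$ and $(a,g)\kr r(b,h)$, then $a\tr{r^-}b$, and $a\in I_r\Leftrightarrow b\in I_r$.
\item If $r>w$, then $I_r\sub C_{r^-}$, and for $a,b\in I_r$ we have $(a,g)\kr r(b,h)\Leftrightarrow a\tr zb$.
\item For $a,b\in I_w$ and $a_1,a_2\in M$, we have $f(a_1aa_2)=[a_1]f(a)[a_2]$ and $[p]f(a)=[a]$, and $(a,g)\kr w(b,h)\Leftrightarrow f(a)=f(b)$.
\item $\Vu$ and $\Vd$ are unions of $\theta_w$-classes, and both contain $I_w$. If $a\in\Vu\cup\Vd$, then $pa\in I_w$, $f(pa)=[a]$, and $(a,g)\kr w(a,1)$ for all $g\in G_w$.
\item If $r>w$ and $(a,g)\kr r(b,h)$ with $g\neq h$, then either $a\in C_{r^-}$, or else $z=0$, $r=2w$, $gh^{-1}\in E$ and $a\in\Vu\cap\Vd$.
\end{enumerate}
\end{defn}

By (S2)--(S4), the $C_r$ are ideals, and both $\theta_r$ and $C_r$ decrease as $r$ increases. In the planar cases $\kappa_r=\theta_r$, and (S6) is vacuous. In the other cases, Lemma~\ref{lem:MS} expresses $\kappa_r$ in terms of $M$ alone.

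\begin{defn}\label{defn:xi}
Let $\Si$ be a system. For $\al,\be\in\D_n$ of rank $z$, write $a\al\approx b\be$ if all of the following hold:
\[
a\de(\al,\be)\tr zb;\qquad a\in L\text{ if the tops differ};\qquad a\in R\text{ if the bottoms differ}.
\]
An element $a\al\in T$ of rank $r$ is \emph{low} if $r=z$ or $a\in I_r$. Its \emph{shadow} is then
\begin{itemize}
\item $a\al$ itself, if $r=z$;
\item $b\widehat\al$ for any $b\in f(a)$, if $r=w>z$;
\item $a\de(\al,o)o$ for any $o\in\D_n$ of rank $z$, if $r>w$.
\end{itemize}
The relation $\xi_\Si$ consists of the pairs $(a\al,b\be)$ satisfying one of the following.
\begin{enumerate}[(a)]
\item Both elements are low, and their shadows are $\approx$-related.
\item Neither is low, $\al=xgy^*$ and $\be=xhy^*$ with $x,y\in X(n,r)$, and $(a,g)\kr r(b,h)$.
\item Neither is low, $z=0$, both have rank $w$, $\widehat\al=\widehat\be$, $a\tr wb$ and $a\in\Vu\cup\Vd$. Moreover $a\in\Vu$ if the tops differ, and $a\in\Vd$ if the bottoms differ.
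\end{enumerate}
\end{defn}

The following \emph{elementary pairs} will be convenient. Types (E2) and (E3) occur only when $z=0$.
\begin{enumerate}[(E1)]
\item $(a\,xgy^*,\,b\,xhy^*)$, where $x,y\in X(n,r)$ and $(a,g)\kr r(b,h)$.
\item $(a\,uvy^*,\,a\,uv'y^*)$, where $a\in\Vu$, $u\in X(n,2w)$ and $y\in X(n,w)$; and the mirror images of these, with $a\in\Vd$.
\item $(a\al,b\widehat\al)$, where $\al$ has rank $w$, $a\in I_w$ and $b\in f(a)$.
\item $(a\si,a\tau)$, where $(\si,\tau)$ is balanced and one of three conditions holds: both monomials have rank at most $r$, and $a\in C_r$; both have rank $z$ and the same bottom, and $a\in L$; both have rank $z$ and the same top, and $a\in R$.
\end{enumerate}

\begin{prop}\label{prop:cong}
For any system $\Si$, the relation $\xi_\Si$ is a congruence on $T$. It is generated as an equivalence by the elementary pairs.
\end{prop}

\begin{proof}
By (S1), $\approx$ is an equivalence, and $\approx$-related elements have coefficients in the same members of $\{L,R\}$. Shadows are well defined up to $\approx$, since $I_r\sub L\cap R$ for $r>w$. On non-low elements of rank $w$ with coefficient in $\Vu\cup\Vd$, condition (b) implies (c) by (S5), and (c) is an equivalence. On the remaining non-low elements only (b) applies. So $\xi_\Si$ is an equivalence.

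Pairs of type (E1) lie in $\xi_\Si$ by (b), or by (S3) and (S4) if they are low. Pairs of type (E2) satisfy (c) or have a common shadow, and pairs of type (E3) have a common shadow. Next, let $a\in C_r$, and let $\si$ be a monomial of rank at most $r$. Then $a\si$ is low, and its shadow is $\approx$-related to $a\rho$ for every monomial $\rho$ of rank $z$ balanced with $\si$. This follows from (S1); in rank $w>z$ we also use $[a]=[p]f(a)$ and the balance of $(\al,p\widehat\al)$. Together with (S1), it shows that pairs of type (E4) lie in $\xi_\Si$.

Conversely, an elementary pair joins each low element to its shadow. Pairs satisfying $\approx$, (b) or (c) are joined by changing the top, then the bottom, and then using (E1). So the elementary pairs generate $\xi_\Si$.

Multiplying by an element of $M$ on either side preserves each type. By symmetry, it remains to show that left multiplication by $\eta\in\D_n$ sends each elementary pair into $\xi_\Si$. Type (E4) is clearly preserved. In the other cases, we absorb into the coefficients any power of $q$ common to both sides.

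\case{Type (E3).} Write the pair as $(a\,xy^*,b\,xey^*)$, and put $x_1=\eta\circ x$. If $x_1$ has rank $w$, we obtain another pair of type (E3). Otherwise $x_1e=px_1$, and we obtain a pair of type (E1), because $a\tr0bp$.

\case{Type (E2).} For the first form, factorise $\eta\circ u=x_1t$ with $x_1\in X(n,j)$ and $t^*\in X(2w,j)$. If $j=2w$, we obtain a pair of type (E2). If $j=0$, inspection of the at most three possibilities for $t$ gives $tv=tv'$. Let $j=w$. If, up to $G_w$, we have $t=v^*$ or $t=v'^*$, then one of $tv,tv'$ is $e$ and the other lies in $pG_w$. For every other $t$, both lie in $G_w$. By (S5), the resulting pair has type (E3) or (E1), up to order.

The mirror form is $(a\,yv^*u^*,a\,yv'^*u^*)$. If $\eta\circ y$ has rank $w$, the form is preserved. Otherwise $\eta\circ y=y_0c^*$ for some $y_0$, and the two products are equal by \eqref{eq:v}.

\case{Type (E1).} Factorise $\eta\circ x=x_1t$ with $x_1\in X(n,j)$ and $t^*\in X(r,j)$. If $j=r$, we obtain a pair of type (E1). Let $j<r$. Since $a\tr jb$, it is enough to relate $a\ga$ and $a\ga'$, where $\ga=x_1tgy^*$ and $\ga'=x_1thy^*$. If $g=h$ or $r=w$, then $\ga=\ga'$. Otherwise $\D\neq\TL$, and (S6) applies. If $a\in C_{r^-}$, the pair has type (E4). The alternative is that $r=2w$, $gh^{-1}\in E$ and $a\in\Vu\cap\Vd$. Since $E$ fixes $X(2w,0)$ pointwise, we get $\ga=\ga'$ if $j=0$, and $\widehat\ga=\widehat{\ga'}$ if $j=w$. In the latter case $a\ga$ and $a\ga'$ satisfy (c) or have a common shadow.
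\end{proof}

\section{Separating half-diagrams}\label{sect:sep}

Since $q$ need not be invertible, we must distinguish half-diagrams without producing powers of $q$. It will be enough to avoid such powers on one of the two sides. We start with $\B$ and $\TL$.

Call $u_{ij}$ \emph{good} for $x\in X(k,r)$ if $\{i,j\}$ is neither an arc of $x$ nor a subset of $\dom(x)$. In that case $u_{ij}x\in X(k-2,r)$.

\begin{lemma}\label{lem:cap}
Let $\D$ be $\B$ or $\TL$, and let $x,x'\in X(k,r)$ be inequivalent, with $k\geq5$. Then, after interchanging $x$ and $x'$ if necessary, some $u=u_{ij}$ in $\D$ is good for $x$, and $u\circ x'$ either has rank less than $r$ or is inequivalent to $ux$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $\D=\B$.} Choose an arc $\{s,t\}$ of $x$ that is not an arc of $x'$. Suppose $x$ has a second arc $\{s_1,t_1\}$, and let $m$ be a fifth upper vertex. Both $u_{s_1m}$ and $u_{t_1m}$ are good for $x$ and preserve the arc $\{s,t\}$. For $i,j\notin\{s,t\}$, this arc appears in $u_{ij}\circ x'$ only if $i$ and $j$ are the partners of $s$ and $t$ in $x'$. So one of the two choices works.

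If instead $x$ has only one arc, then so does $x'$, say $\{s_1,t_1\}$. Take $i\in\{s,t\}\setminus\{s_1,t_1\}$ and $j\notin\{s,t,s_1,t_1\}$. Then $u_{ij}$ is good for $x$ and lowers the rank of $x'$.

\case{Case 2: $\D=\TL$.} Suppose for contradiction that $u_i\circ x=u_i\circ x'$ whenever $u_i$ is good for $x$ or for $x'$. Call $i$ a \emph{peak} of $x$ if $\{i,i+1\}$ is an arc of $x$. Then $u_{i-1}$ and $u_{i+1}$, when defined, are good for $x$ and simply delete that arc. As $x\neq x'$, they have no common peak.

Suppose $x$ has a peak $i$ with $2\leq i\leq k-2$. Write $m(s)$ and $m'(s)$ for the partners of a vertex $s$ in $x$ and $x'$. In $u_{i+1}\circ x$, the vertex $i$ is joined to $m(i+2)$, where we keep the old labels. We have $m'(i)\neq i+1$ since there is no common peak, and $m'(i)\neq i+2$ by parity. So the string of $x'$ at $i$ survives in $u_{i+1}\circ x'$, and therefore $m'(i)=m(i+2)$. In the same way, $m'(i+1)=m(i-1)$.

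If $m(i-1)\neq i+2$, planarity of $x$ puts the vertices $i-1$, $i$, $i+1$, $i+2$, $m(i+2)$, $m(i-1)$ in this cyclic order. The strings of $x'$ at $i$ and $i+1$ would then cross. Hence $\{i-1,i+2\}$ is an arc of $x$, and $x'$ has peaks $i-1$ and $i+1$. Since $k\geq5$, one of these peaks lies between $2$ and $k-2$. Applying the same argument to it shows that $\{i-2,i+1\}$ or $\{i,i+3\}$ is an arc of $x'$. This is impossible, as $x'$ has the arcs $\{i-1,i\}$ and $\{i+1,i+2\}$.

So all peaks of $x$, and likewise of $x'$, lie in $\{1,k-1\}$. Each has a peak, so we may assume that the only peak of $x$ is $1$ and the only peak of $x'$ is $k-1$. Then each has a single arc. Now $u_2$ is good for $x$ and lowers the rank of $x'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $\D$ be any of the six categories. Let $x,x'\in X(k,r)$ be distant, with $(k,r)\neq(z+2w,z)$. Then, after interchanging $x$ and $x'$ if necessary, there is a diagram $u\in\D(j,k)$ with $j<k$ such that $ux\in X(j,r)$, and $u\circ x'$ either has rank less than $r$ or is distant from $ux$.
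\end{prop}

\begin{proof}
Note that $k>r$, since $x$ and $x'$ are inequivalent.

\case{Case 1: $\D=\B$ or $\TL$.} If $k\geq5$ and $r\neq2$, use Lemma~\ref{lem:cap}. If $k\geq5$ and $r=2$, apply that lemma to $xc\neq x'c$, noting that a diagram good for $xc$ is good for $x$. Only $(k,r)=(4,2)$ remains. Here the arcs of $x$ and $x'$ share exactly one vertex. So $u_{ij}$ with $\{i,j\}=\dom(x')$ is good for $x$ and lowers the rank of $x'$. In $\TL$, we first arrange that the arc of $x'$ is $\{1,2\}$ or $\{3,4\}$, so that $u_{ij}$ is planar.

\case{Case 2: $\D=\PP$.} This follows from Case 1 by the bijections $\PP(k,l)\to\TL(2k,2l)$.

\case{Case 3: $\D=\Pa$.} Let $r\geq2$. If $y\in X(k,r)$ is obtained from $x$ by merging each non-transversal into some transversal, then $y^*x=\id_r$. Suppose $x$ and $x'$ partition the upper row differently. We may assume that some upper vertices $i,i_1$ share a block of $x'$ but not of $x$. As $r\geq2$, we can choose $y$ to keep them apart. If instead the upper partitions agree, some transversal of $x$ has upper part a non-transversal of $x'$. In that case, merge all non-transversals of $x$ into a different transversal. Either way $y^*\circ x'$ has rank less than $r$, and we take $u=y^*$.

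Now let $r\leq1$, so that the upper partitions differ. We may assume that some upper class $B$ of $x'$ is not a union of upper classes of $x$. Let $u\in\Pa(2,k)$ have two blocks, joining $1$ to $B$ and $2$ to its complement. Neither $ux$ nor $ux'$ involves a floating component, and the upper vertices $1,2$ share a block of $ux$ but not of $ux'$. This settles $r=0$. If $r=1$, then $ux'$ is $v$ or $v'$, and we replace $u$ by $v'^*u$ or $v^*u$, respectively.

\case{Case 4: $\D=\PB$ or $\Mo$.} All blocks of $u$ that we do not specify are singletons. If $\dom(x)\neq\dom(x')$, let $u$ have order-preserving transversals ending at $\dom(x)$. Then $ux\in G_r$, and $u\circ x'$ has smaller rank.

Otherwise put $D=\dom(x)=\dom(x')$. We may assume that $x$ has an arc $\{i,i_1\}$ that $x'$ lacks. If $r=0$, let $u$ have two transversals, ending at $i$ and $i_1$. Then $ux$ is an arc, while $ux'$ consists of two singletons.

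If $r\geq1$, choose $d\in D$. Give $u$ a lower arc joining $i_1$ to $d$, and order-preserving transversals ending at $(D\setminus\{d\})\cup\{i\}$. In $\Mo$, no point of $D$ lies between $i$ and $i_1$. So we can make $u$ planar by choosing $d$ nearest to the arc, and naming its ends so that $i_1$ is nearer to $d$. Then $ux\in G_r$. In $u\circ x'$, the string through $i$ ends at a singleton, so the rank drops.
\end{proof}

\section{The congruence lattice of $M\times_q\D_n$}\label{sect:main}

\begin{thm}\label{thm:main}
Let $\D_n$ be one of $\Pa_n,\PP_n,\PB_n,\Mo_n$ with $n\geq2$, or one of $\B_n,\TL_n$ with $n\geq3$. Let $M$ be a monoid and $q\in M$ a central element.
\begin{enumerate}[\upshape(i)]
\item The map $\Si\mapsto\xi_\Si$ is a bijection from the systems of Definition~\ref{defn:system} to the congruences of $M\times_q\D_n$.
\item We have $\xi_\Si\sub\xi_{\Si'}$ if and only if each congruence and each ideal of $\Si$ is contained in its counterpart in $\Si'$, and (when $z=0$) $f(a)\sub f'(a)$ for all $a\in I_w$.
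\item If $M$ is commutative, then $\xi_\Si$ is preserved by $a\al\mapsto a\al^*$ if and only if $L=R$ and (when $z=0$) $\Vu=\Vd$.
\end{enumerate}
\end{thm}

In view of Proposition~\ref{prop:cong}, the main task is to extract a system from an arbitrary congruence. Fix a congruence $\xi$ on $T$.

We first extend $\xi$ to all hom-sets. For $A,B$ in the hom-set from $k$ to $l$, write $A\sim B$ if $(xAy^*,xBy^*)\in\xi$, where $x\in X(n,k)$ and $y\in X(n,l)$. By (T1) and its mirror image, this does not depend on $x$ and $y$, and $\sim$ is compatible with multiplication on both sides. Independence of the choice also gives \emph{cancellation}:
\[
xAy^*\sim xBy^*\ \Leftrightarrow\ A\sim B\qquad\text{for all $x\in X(k',k)$ and $y\in X(l',l)$.}
\]

Say that $a\in M$ \emph{collapses} a set $S$ of diagrams in one hom-set if $a\si\sim a\tau$ for all balanced pairs of monomials whose diagrams lie in $S$. If $a$ collapses two overlapping sets, it collapses their union. Define a tuple $\Si(\xi)$ as follows, the last two lines applying when $z=0$:
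\begin{align*}
&(a,g)\kr r(b,h)\ \Leftrightarrow\ ag\sim bh,\\
&I_r=\{a:a\id_r\text{ is related to an element of smaller rank}\},\\
&L=\{a:a\text{ collapses }X(n,z)\},\qquad R=\{a:a\text{ collapses }X(n,z)^*\},\\
&f(a)=\{b:a\id_w\sim be\},\\
&\Vu=\{a:av\sim av'\},\qquad\Vd=\{a:av^*\sim av'^*\}.
\end{align*}
The sets $I_r,L,R,\Vu,\Vd$ are ideals, and (S1) is clear. By cancellation, $a\al\sim b\al$ is equivalent to $a\tr rb$ when $\al$ has rank $r$, and members of $L$ collapse every $X(k,z)$. By Lemma~\ref{lem:tight}(i), for $\al$ of rank $r>z$,
\begin{equation}\label{eq:drop}
a\al\text{ is related to an element of smaller rank}\ \Leftrightarrow\ a\in I_r.
\end{equation}

\begin{lemma}\label{lem:distant}
Let $x,x'\in X(k,r)$ be distant, and suppose $ax\sim bx'$. Then $a,b\in I_r$ if $r>z$, and $a,b\in L$ if $r=z$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion for one of $a,b$. For $r>z$ this follows from \eqref{eq:drop}. For $r=z$, if $a\in L$ then $bx'\sim a\de(x,x')x'$, and so $b\in L$.

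We use induction on $k$. If $(k,r)\neq(z+2w,z)$, take $u$ from Proposition~\ref{prop:reduce}. Then $a(ux)\sim bq^i(u\circ x')$ for some $i$, and we finish by \eqref{eq:drop} or by induction. So let $(k,r)=(z+2w,z)$.

\case{Case 1: $\D$ is $\Pa$, $\PP$, $\PB$ or $\Mo$.} We may assume that $x=\{\{1,2\}\}$ and $x'=\{\{1\},\{2\}\}$. In $\Pa$ and $\PP$, multiply on the left by the one-block diagram of $\D(1,2)$ and by $v^*$. This gives $a\tr0b$ and $a\tr0bq$. In $\PB$ and $\Mo$, multiply by $x'^*$ and by $x^*$ to get $a\tr0b$ and $aq\tr0b$. Either way, $a$ collapses $\{x,x'\}$.

Suppose $y\in X(n,0)$ has a non-singleton block, and let $B$ be the one with least minimum, say $i$. Replacing $B$ by $\{i,1'\}$ and $(B\setminus\{i\})\cup\{2'\}$ gives a diagram $u\in X(n,2)$, which is planar if $y$ is. Then $a$ collapses $\{ux,ux'\}$, where $ux=y$ and $ux'$ has more blocks than $y$. Repeating this links every $y$ to the partition into singletons. Hence $a\in L$.

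\case{Case 2: $\D$ is $\B$ or $\TL$.} Here $k$ is $3$ or $4$, and $X(k-2,z)$ has a single element $o$. For $y\in X(k,z)$ we have $u_{ij}y=qo$ if $\{i,j\}$ is an arc of $y$, and $u_{ij}y=o$ otherwise. As $x$ and $x'$ have no common arc, we get $aq\tr zb$ and $a\tr zbq$. In $\TL$ the same calculation shows that $(x,x')$ is unbalanced. In $\B$, a pair that is an arc of neither diagram gives $a\tr zb$ as well. So $a$ collapses $\{x,x'\}$. This set is all of $X(k,z)$ in $\TL$, while in $\B$ the group $\Sy_k$ is $2$-transitive on $X(k,z)$. Thus $a$ collapses $X(k,z)$.

Suppose $a$ collapses $X(l-2,z)$, where $5\leq l\leq n$. Multiplying by $u_{ij}^*$, we see that it collapses the set $Y_{ij}$ of elements of $X(l,z)$ having the arc $\{i,j\}$. (In $\TL$ we use only $j=i+1$.) These sets cover $X(l,z)$, and two of them meet whenever their arcs are disjoint. Since $l\geq5$, the disjointness graph on these arcs is connected. So $a$ collapses $X(l,z)$, and by induction $a\in L$.
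\end{proof}

\begin{lemma}\label{lem:collapse}
If $r>w$ and $a\in I_r$, then $a\in L\cap R$, and $a$ collapses the set of all diagrams of rank at most $r$ in $\D_n$.
\end{lemma}

\begin{proof}
Suppose $a\id_r\sim b\ga$, where $\ga=xy^*$ has rank less than $r$. In the notation of Lemma~\ref{lem:tight}, put $\ga_1=xu$ if $\ga$ has positive rank, and $\ga_1=u'u$ otherwise. Then $\ga_1\ga=\ga$, and $\ga_1$ has rank less than $r$ because $r>w$. Multiplying by $\ga_1$ gives $a\ga_1\sim b\ga\sim a\id_r$.

Let $Q$ be the quotient of the monoid of monomials over $\D_r$ by the congruence $a\si\sim a\tau$. Thus $\ga_1=1$ in $Q$. We claim that one-sided inverses in $Q$ are two-sided. Suppose $\si\tau=1$. Since $\D_r$ is finite, $\si^{2m}=q^i\si^m$ for some $m\geq1$ and $i\geq0$. Multiplying by $\tau^m$ gives $\si^m=q^i$, which is central. So $\tau^m\si^m=\si^m\tau^m=1$, proving the claim.

By (T2), every diagram of rank $r^-$ in $\D_r$ is a factor of $\ga_1$, and is therefore a unit of $Q$. Some product of these diagrams has rank $z$. In $\B$ and $\TL$, take the diagrams $u_i^*u_i$ with $i$ odd. In the other cases, take those obtained from $\id_r$ by cutting one string. Multiplying this unit by its inverse, we obtain a monomial $\rho$ of rank $z$ with $a\id_r\sim a\rho$.

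Choose $x\in X(r,z)$ different from the top of $\rho$; this is possible as $r\geq z+2w$. Then $ax\sim a\rho x$, so $a\in L$ by Lemma~\ref{lem:distant}. Similarly $a\in R$. If $(\id_r,\rho)$ is unbalanced, then $(qx,\rho x)$ is balanced, so $aqx\sim a\rho x\sim ax$. In that case $aq\tr za$, and we may replace $\rho$ by $q\rho$. So we may assume that $(\id_r,\rho)$ is balanced.

By (T2), any monomial over $\D_n$ of rank at most $r$ has the form $\si=\si_1\id_r\si_2$. Then $a\si\sim a\si_1\rho\si_2$, where $\si_1\rho\si_2$ has rank $z$ and is balanced with $\si$. Since $a\in L\cap R$ collapses the diagrams of rank $z$, the result follows.
\end{proof}

\begin{lemma}\label{lem:twins}
Let $z=0$. Then \textup{(S4)} and \textup{(S5)} hold. Moreover, if $x,x'$ are twins and $ax\sim bx'$, then $a\in\Vu$ and $ax\sim ax'$.
\end{lemma}

\begin{proof}
Since $\D_w=G_w\cup\{e\}$, the set $f(a)$ is non-empty for $a\in I_w$, and it is then a $\theta_0$-class. It is clearly compatible with multiplication by $M$. Multiplying $a\id_w\sim be$ by $c$ gives $a\tr0bp$. Multiplying it by $g\in G_w$ gives $ag\sim be$. This proves (S4).

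The ideal $\Vu$ is a union of $\theta_w$-classes. If $a\id_w\sim be$, then $av\sim bve=bv'e\sim av'$, so $I_w\sub\Vu$. Let $a\in\Vu$. Multiplying $av\sim av'$ by $v^*$ and using \eqref{eq:v} gives $pa\id_w\sim ae$. The group $G_w$ is non-trivial only in $\B$, where $u_{13}v$ and $u_{13}v'$ are its two elements. So $ag\sim a\id_w$ for all $g\in G_w$. With the mirror image, this proves (S5).

For the last claim, write $\{x,x'\}=\{uv,uv'\}$ and cancel $u$. It is enough to show that $av\sim bv'$ implies $a,b\in\Vu$. In $\PB$ and $\Mo$, multiplying by $v^*$ gives $a\in I_w\sub\Vu$. In the other cases, some $t$ satisfies $tv=tv'=\id_w$, namely the one-block diagram of $\D(1,2)$ or $u_2$. Then $a\tr wb$, and again $a\in\Vu$. Finally, $bv'\sim av\sim av'$ gives $a\tr wb$ in every case, so $b\in\Vu$.
\end{proof}

\begin{prop}\label{prop:system}
The tuple $\Si(\xi)$ is a system.
\end{prop}

\begin{proof}
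It remains to prove (S2), (S3) and (S6). For (S3), let $r>w$ and $a\in I_r$. Lemma~\ref{lem:collapse} gives $a\in L\cap R$, and $a\in I_s$ for $z<s\leq r$. When $z=0$ it also gives $f(a)=[ap]\sub L\cap R$. Thus $a\in C_{r^-}$. Fix $o\in\D_r$ of rank $z$, and put $\de=\de(\id_r,o)$. The same lemma gives $ag\sim a\de o$ for all $a\in I_r$ and $g\in G_r$. The rest of (S3) follows, using (S1).

Now suppose $ag\sim bh$ in rank $r>z$. By \eqref{eq:drop}, $a\in I_r$ if and only if $b\in I_r$. Multiplying by $h^{-1}$, we may assume that $h=1$. Then
\[
agx\sim bx\qquad\text{for all }x\in X(r,r^-).
\]
To finish (S2), we need one $x$ with $agx\sim ax$. This is clear if $g=1$, or if $r=w$ and $x=c$. So assume that $g\neq1$ and $r>w$. We prove (S6) at the same time.

\case{Case 1: $z=0$, $r=2w$ and $g\in E$.} Some $gx$ is inequivalent to $x$, and the two are twins because $g$ fixes $xc$. Lemma~\ref{lem:twins} gives $a\in\Vu$ and $agx\sim ax$. The mirror argument gives $a\in\Vd$.

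\case{Case 2: all other cases.} We can choose $x$ distant from $gx$. In $\Pa$ and $\PB$ we have $r\geq3$, and we let $x$ have a singleton block at a point moved by $g$. In $\B$ we choose $x$ so that $g$ moves its arc and, if $r=4$, also moves $xc$. Now apply Lemma~\ref{lem:distant} and its mirror image.

If $r^-=z$, we get $a\in L\cap R$, and so $agx\sim ax$. If $r^->w$, we get $a\in I_{r^-}$, and $agx\sim ax$ by Lemma~\ref{lem:collapse}. If $r^-=w>z$, we get $a,b\in I_w$. Take $a_1\in f(a)$ and $b_1\in f(b)$. Then $a_1gxe\sim b_1xe$, so $a_1gxc\sim b_1xc$ by cancellation. As $gxc\neq xc$, Lemma~\ref{lem:distant} gives $a_1\in L$, and similarly $a_1\in R$. Thus $a\in C_w$, and $agx\sim a_1gxe\sim a_1xe\sim ax$.
\end{proof}

\begin{prop}\label{prop:equal}
We have $\xi=\xi_{\Si(\xi)}$.
\end{prop}

\begin{proof}
Every low element is $\xi$-related to its shadow, by the definition of $f$ and Lemma~\ref{lem:collapse}. Pairs satisfying $\approx$, (b) or (c) lie in $\xi$, by the definitions of $\kappa_r,L,R,\Vu,\Vd$ and by (S5). So $\xi_{\Si(\xi)}\sub\xi$.

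Conversely, let $(a\al,b\be)\in\xi$. By \eqref{eq:drop}, a non-low element is not related to any element of smaller rank. So either both elements are low, or neither is and their ranks agree. In the first case we replace them by their shadows. We may thus assume that $\al=xy^*$ and $\be=x'y'^*$ have the same rank $r$, and that either $r=z$ or $a\notin I_r$.

We claim that $ax\sim bq^ix'g$ for some $i\geq0$ and $g\in G_r$. If $r\geq1$, multiply on the right by a diagram $\tau$ with $y^*\tau=\id_r$. Then $y'^*\tau$ has rank $r$, by \eqref{eq:drop} or because $r=z$. If $r=0$, choose $\tau$ with $y^*\tau=c^*$. Then $y'^*\tau=q^ic^*$, and we cancel $c^*$. This proves the claim, and its mirror image also holds.

Let $r=z$. By Lemma~\ref{lem:distant}, $a\in L$ if $x\neq x'$, and $a\in R$ if $y\neq y'$. So $b\be\sim a\al\sim a\de(\al,\be)\be$, and therefore $a\al\approx b\be$.

Let $r>z$. By Lemma~\ref{lem:distant}, $x$ and $x'$ are equivalent or twins. If they are twins, then $a\in\Vu$ by Lemma~\ref{lem:twins}. The same holds for $y$, $y'$ and $\Vd$. If both pairs are equivalent, then (b) holds by cancellation. Otherwise $r=w$, $\widehat\al=\widehat\be$ and $a\al\sim a\be$. Then $a\tr wb$, and (c) holds.
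\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:cong}, \ref{prop:system} and~\ref{prop:equal}, the map $\Si\mapsto\xi_\Si$ is well defined and surjective. For injectivity, we check that $\Si(\xi_\Si)=\Si$. The elementary pairs show that each component of $\Si$ is contained in the corresponding component of $\Si(\xi_\Si)$. The reverse inclusions are read from Definition~\ref{defn:xi}, as follows.
\begin{itemize}
\item Only low elements are related to elements of smaller rank. This recovers $I_r$.
\item The definitions of $\approx$ and of shadows recover $L$, $R$, $\kappa_z$ and $f$.
\item A pair of related elements of rank $w$ with twin tops is low or satisfies (c). Since $I_w\sub\Vu$, this recovers $\Vu$, and similarly $\Vd$.
\item For $r>z$, we recover $\kappa_r$ from (b), (c) and (S5) outside $I_r$, and from (S3) and (S4) on $I_r$.
\end{itemize}

For (ii), every component of $\Si(\xi)$ increases with $\xi$. Conversely, the stated inclusions make each elementary pair for $\Si$ an elementary pair for $\Si'$.

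For (iii), reflecting $\xi$ interchanges $L$ with $R$ and $\Vu$ with $\Vd$, and fixes $I_r$ and $f$. It also fixes $\kappa_r$, because every permutation is conjugate to its inverse.
\end{proof}

\section{The Kauffman monoid and other special cases}\label{sect:special}

We first describe the possible $\kappa_r$ in the non-planar cases. Write $\Al_r$ for the alternating group.

\begin{lemma}\label{lem:MS}
For $r\geq2$, the congruences $\kappa$ on $M\times\Sy_r$ correspond bijectively to the triples $(\theta,N,\omega)$ such that:
\begin{itemize}
\item $\theta$ is a congruence on $M$;
\item $N$ assigns a normal subgroup $N(s)$ of $\Sy_r$ to each $s\in M/\theta$, with $N(s)\sub N(s_1ss_2)$;
\item $\omega$ is a self-inverse map of an ideal of $M/\theta$, commuting with left and right multiplication;
\item $N(s)=\Sy_r$ if and only if $\omega$ fixes $s$, and $N(s)=\Al_r$ whenever $\omega$ moves $s$.
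\end{itemize}
If $s$ and $t$ are the $\theta$-classes of $a$ and $b$, then $(a,g)\mathrel\kappa(b,h)$ if and only if either $s=t$ and $gh^{-1}\in N(s)$, or $\omega(s)=t$ and $gh^{-1}$ is odd.
\end{lemma}

\begin{proof}
Given $\kappa$, let $\theta$ be its restriction to $M$, and put $N(s)=\{g:(a,g)\mathrel\kappa(a,1)\}$. Put $\omega(s)=t$ when $(a,(1\,2))\mathrel\kappa(b,1)$. Suppose $(a,g)\mathrel\kappa(b,1)$. Conjugating shows that $(a,g)\mathrel\kappa(a,g')$ for every conjugate $g'$ of $g$, so $g$ is central modulo $N(s)$. The only quotient of $\Sy_r$ with non-trivial centre is $\Sy_r/\Al_r$. So either $g\in N(s)$ and $s=t$, or else $N(s)=\Al_r$, $g$ is odd and $\omega(s)=t$. This gives the formula and the listed properties. Conversely, these properties make the relation given by the formula an equivalence compatible with multiplication, from which $\theta$, $N$ and $\omega$ are recovered as above.
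\end{proof}

Now let $M$ be the additive monoid $\N$, with $q$ its generator. Then $T$ is the usual twisted monoid; for $\D=\TL$ it is the Kauffman monoid. A non-trivial congruence $\theta_r$ on $\N$ has a minimum $m_r$ and a period $d_r$: it identifies distinct $i,j$ exactly when $i,j\geq m_r$ and $i\equiv j\pmod{d_r}$. For the trivial congruence, put $m_r=d_r=\infty$.

\begin{cor}\label{cor:N}
The congruences of the Kauffman monoid and of the twisted planar partition monoid correspond bijectively to chains $\theta_z\supseteq\cdots\supseteq\theta_n$ of congruences on $\N$, together with the following choices.
\begin{enumerate}[\upshape(i)]
\item Each of $L,R$ is empty or equal to $[m_z,\infty)$. The latter is allowed exactly when $d_z=1$, or when $\D=\TL$ and $d_z=2$.
\item If $z=0$, then either $I_w=\Vu=\Vd=\varnothing$, or else $I_w=[i,\infty)$ and $f(i+t)=[j+t]$ for $t\geq0$, where $i,j\in\N$ satisfy
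\[
i\tr0j+1,\qquad d_w=d_0,\qquad m_w=i+\max(m_0-j,0).
\]
In the second case, each of $\Vu,\Vd$ is $[i,\infty)$ or $[i-1,\infty)$. The latter is allowed exactly when $i\geq1$ and $j\tr0i-1$.
\item For $r>w$, the ideal $I_r$ is empty or equal to $[m_r,\infty)$. The latter is allowed exactly when $d_r=d_z$ and all of $L$, $R$ and $I_s$ \textup($z<s<r$\textup) are non-empty.
\end{enumerate}
For the twisted Brauer and twisted partition monoids, one also extends each $\theta_r$ to a congruence $\kappa_r$ as in Lemma~\ref{lem:MS}, subject to \textup{(S2)--(S6)}.
\end{cor}

\begin{proof}
A non-empty ideal of $\N$ on which some positive translation is trivial modulo $\theta_r$ lies in $[m_r,\infty)$. If it is also a union of $\theta_r$-classes, it equals $[m_r,\infty)$. So (i) and (iii) restate (S1) and (S3); here we use that $C_w=[m_w,\infty)$ when $z=0$ and $L,R,I_w$ are non-empty. An equivariant map $f$ on $[i,\infty)$ is determined by $f(i)=[j]$, and its kernel has the minimum and period given in (ii). So (ii) restates (S4) and (S5).
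\end{proof}

For example, consider the Kauffman monoid of odd degree. Each chain $\theta_1\supseteq\theta_3\supseteq\cdots\supseteq\theta_n$ gives one congruence with $L=R=\varnothing$. If $d_1\leq2$, it gives two more with exactly one of $L,R$ non-empty, and a further one for each odd $s\leq n$ with $d_s=d_1$.

\begin{rem}
If $q=1$, then $T$ is the direct product $M\times\D_n$, and (S4) and (S5) force $f(a)=[a]$ and $\Vu=\Vd=I_w$. Taking $M$ to be a product of fewer factors gives a recursive description of the congruences on any finite direct product of these diagram monoids.
\end{rem}

\begin{rem}
If $M$ is trivial, each ideal is $\varnothing$ or $M$, and $\kappa_r$ is a normal subgroup of $G_r$. The four choices for $(L,R)$ give the diamonds of \cite{EMRT}. The layers of diamonds come from the choices of $I_w$, of $\kappa_w$, and of a subgroup of $E$ in rank $2w$. Any other non-trivial choice forces $L=R=M$ and gives the chain at the top. This recovers the classification of \cite{EMRT}.

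The $d$-twisted monoids arise from $M=\{1,q,\ldots,q^d,0\}$, with $q^{d+1}=0$, by keeping the systems with $0\in I_n$. For $\Pa_3$ and $d=2$ there are $329$ of these, in agreement with \cite{ERtw}.
\end{rem}

\section{Weighted paths in $\PB_n$ and $\Mo_n$}\label{sect:paths}

Let $\D$ be $\PB$ or $\Mo$, and let $\pi\in M$ be a second central element. Write $T_\pi$ for the monoid defined like $T$, but with an extra factor of $\pi$ for each floating path. The choice $\pi=q$ gives the twisting inherited from $\Pa_n$, which is called loose in \cite{EGMR}. Our last result shows what changes when $\pi$ is not invertible.

\begin{thm}\label{thm:paths}
Let $\D$ be $\PB$ or $\Mo$, and put $h=\lfloor n/2\rfloor$.
\begin{enumerate}[\upshape(i)]
\item If $\pi$ is a unit, then $T_\pi\cong T$, so Theorem~\ref{thm:main} describes $\Cong(T_\pi)$.
\item If $\pi$ is not a unit, then $T_\pi$ has at least $2^{h+1}$ congruences. For $\D=\Mo$, the lattice of all equivalences on a set of size $\binom nh^2$ embeds in $\Cong(T_\pi)$.
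\item For fixed finite $M$, the number $|\Cong(T_\pi)|$ is bounded by a polynomial in $n$ if and only if $\pi$ is a unit.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $s(\al)$ be half the number of singleton blocks of $\al\in\D_n$; this is an integer. A floating path uses two singletons of the factors, and a singleton of the product uses one. So the number of floating paths in $\al\circ\be$ is $s(\al)+s(\be)-s(\al\circ\be)$. Hence $a\al\mapsto a\pi^{s(\al)}\al$ is an isomorphism $T_\pi\to T$.

(ii) The ideal $\pi M$ does not contain $1$. For $0\leq j\leq h$, choose $\al_j\in\Mo_n$ of rank $0$ with $j$ upper arcs and $h-j$ lower arcs. Multiplying a rank-$0$ diagram without creating a floating path cannot decrease its number of upper singletons or of lower singletons. So no $\al_j$ lies in the ideal of $T_\pi$ generated by the others. The subsets of $\{\al_0,\ldots,\al_h\}$ therefore generate distinct ideals. Each non-empty one has at least two elements, so their Rees congruences are distinct.

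Now let $\D=\Mo$, and let $O$ be the set of the $\binom nh^2$ diagrams of rank $h$ with no arcs. Let $I$ be the ideal of all $a\al$ such that $a\in\pi M$ or $\al$ has rank less than $h$. Let $\al\in O$, and let $\eta\in\Mo_n$ differ from the identity. Then $\eta$ has a lower non-transversal, which either lowers the rank of $\eta\circ\al$ or creates a floating path. So $\eta\al\in I$, and similarly $\al\eta\in I$. For any equivalence $\zeta$ on $O$, it follows that adjoining
\[
\{(a\al,a\be):a\notin\pi M,\ (\al,\be)\in\zeta\}
\]
to the Rees congruence of $I$ gives a congruence. This assignment is injective, and preserves meets and joins.

(iii) By (i) and (ii), it suffices to bound the number of systems. The sequences $(\theta_r)$ and $(I_r)_{r>w}$ are monotone in fixed finite posets, so there are polynomially many of them. If $r>4$ and $I_r=I_{r^-}$, then (S3) and (S6) determine $\kappa_r$ from these sequences. There are at most $|M|+5$ other values of $r$. For each of them, Lemma~\ref{lem:MS} bounds the number of possible $\kappa_r$ in terms of $M$, since $\Sy_r$ has at most four normal subgroups. The remaining data have boundedly many values.
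\end{proof}

The count of systems in (iii) applies to all six families. Classifying the congruences of $T_\pi$ for non-invertible $\pi$ remains open.

\end{document}
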